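\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cn}[1]{\Cat_{(\infty,#1)}}
\newcommand{\Fl}{\mathrm{Flag}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ln}{\mathcal{L}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\fin}{\hfill $\Box$ \bigskip}

\begin{document}

\title{\textbf{An intrinsic axiomatization of the theory of $(\infty,n)$-categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $\infty$-category of $(\infty,n)$-categories, for every $n\leq\infty$, by axioms of Giraud type that involve no universal property. We disprove Simpson's 2001 conjecture on the axiomatization of $n$-categories and prove a corrected form of it. For $n=1$ we also weaken the hypotheses of To\"en's uniqueness theorem.
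\end{abstract}

\tableofcontents

\section{Introduction}

One way to compare the many definitions of higher category is to find properties of their homotopy theory which determine it. Simpson listed ten properties of the theory of weak $n$-categories, and conjectured that they suffice \cite[Conjecture 3]{si}. To\"en proved the first theorem of this kind: seven axioms, modelled on Giraud's axioms for a topos, characterize the theory of $(\infty,1)$-categories \cite[Thm.~5.1]{to}. Barwick and Schommer-Pries then characterized the theory of $(\infty,n)$-categories for each finite $n$ \cite{bsp}. Their last axiom, versality, is of a different nature from To\"en's. It asks for a left adjoint from the candidate to every other $\infty$-category satisfying their remaining axioms.

In this article we give axioms which refer only to limits and colimits in the candidate theory, and which apply to every $n$, including $n=\infty$.

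\begin{center}\textit{$(\infty,n)$-Categories}\end{center}

Write $\Cat(V)$ for the $\infty$-category of $\infty$-categories enriched in $V$ \cite{gh}. Let $\Cn{0}=\Sp$ be the $\infty$-category of spaces, and put $\Cn{n+1}=\Cat(\Cn{n})$. This agrees with the other standard models \cite{ha,bsp}. We let $\Cn{\infty}$ be the limit of the $\Cn{n}$ along the core functors, which discard the non-invertible cells of top dimension. Starting from sets instead of spaces gives the $\infty$-category $\Ln_n$ of weak $n$-categories.

\begin{center}\textit{Theories of $(\infty,n)$-categories}\end{center}

Following Simpson, we take as basic datum a \emph{suspension} $\Sigma$, from an $\infty$-category $V$ to the bipointed objects of an $\infty$-category $M$. One thinks of $\Sigma E$ as having two objects, with $E$ as the object of arrows from the first to the second. The right adjoint of $\Sigma$ provides an object of arrows $X(x,y)\in V$ for any two points of any $X\in M$.

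We impose four axioms (Definition \ref{daxioms}). Axiom E1 describes the equivalences of $M$, and E2 computes the arrows in a finite chain of suspensions. Axiom E3 is descent for colimits indexed by ordinary groupoids. Axiom E4 says that sifted colimits with a fixed set of objects are computed on arrows. We assume that $V$ is a \emph{base}: it is presentable, its coproducts are disjoint and universal, and its terminal object is connected.

\begin{thm}\label{ti1}
Let $V$ be a base. A pair $(M,\Sigma)$ satisfies E1--E4 if and only if $V$ is cartesian closed and $(M,\Sigma)$ is equivalent to $\Cat(V)$ with its usual suspension. None of the four axioms follows from the other three.
\end{thm}

A \emph{theory of $(\infty,n)$-categories} is a tower of $n$ such suspensions. For finite $n$ the tower ends at $\Sp$. For $n=\infty$ we ask instead that the cells be compact generators.

\begin{thm}\label{ti2}
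Let $0\leq n\leq\infty$. Then $\Cn{n}$ is a theory of $(\infty,n)$-categories, and every theory of $(\infty,n)$-categories is equivalent to it.
\end{thm}

The equivalence is unique up to reversing the cells in some set of dimensions. This follows from the known computations of the automorphisms of $\Cn{n}$: see \cite[Thm.~6.3]{to} for $n=1$, \cite{bsp} for finite $n$, and \cite[\S 2.3]{ma} for $n=\infty$.

The axioms do not mention associativity, completeness in the sense of Rezk, or internal Homs, and the only objects they compute explicitly are finite chains. The proof passes from chains to arbitrary categories by covering space theory. A loop is the quotient of an infinite chain by $\mathbb{Z}$, and the free category on a tree is a retract of a covering of a free monoid.

The same analysis settles Simpson's conjecture.

\begin{thm}\label{ti3}
For every $n\geq1$, Simpson's Properties 1--10 fail to characterize $\Ln_n$. They do characterize it once Property 10 is strengthened to E2, and E3 and E4 are added. Neither E3 nor E4 can be left out.
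\end{thm}

The covering argument also applies to To\"en's own axioms A1--A7. Theorem \ref{ttoen} shows that his effectivity and universality axioms A4 and A5 are needed only for monoids, that A3 can be dropped, and that A7 can be reduced to the distinctness of the two endpoints of the interval.

\begin{center}\textit{Relations with other work}\end{center}

The suspension, its right adjoint, axiom E1 and the main case of E2 are taken from \cite{si}. Simpson derives a composition law from them, and leaves open both its coherence and the comparison theorem. The idea of looking for exactness axioms of Giraud type is To\"en's, and we borrow two short arguments from \cite{to}, indicated where they occur. To\"en suggested extending his theorem by means of higher intervals and quotients by internal higher categories. The corresponding effectivity statements for $\Cn{n}$ itself are proved in \cite{af,lo}. Our axioms use no such quotients.

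In ordinary category theory, Batanin, Cisinski and Weber use the adjunction between suspension and arrows to study monads on enriched graphs \cite{bcw}. Conditions on colimits indexed by groupoids occur in the internal Giraud theorem of Martini and Wolf \cite{mw}. For $n=\infty$, Goldthorpe describes $\Cn{\infty}$ by a universal property, as the initial presentable fixed point of enrichment \cite{go}. Ozornova, Rovelli and Walde give a criterion for an $\infty$-category to be the limit of a given tower of coreflective subcategories \cite{orw2}. The last step in our proof for $n=\infty$ is an argument of that kind.

We do not verify our axioms for the algebraic definitions of weak $n$-category. We also do not know whether the strengthening of Property 10 in Theorem \ref{ti3} is necessary.

\bigskip

\textbf{Conventions and notation:}
We use the language of \cite{htt}, and all $\infty$-categories are locally small. Initial and terminal objects are written $\emptyset$ and $1$. The \emph{space of points} of an object $X$ is $\pt X=\Map(1,X)$. For a space $K$, we write $K\cdot1$ for the colimit of the constant diagram on $K$ with value $1$, and we put $2=1\amalg1$. A \emph{$1$-groupoid} is a $1$-truncated space, possibly empty. We will use several times that an adjunction with invertible unit and conservative right adjoint is an equivalence.

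\section{Enriched categories}

\begin{df}
A \emph{base} is a presentable $\infty$-category $V$ in which small coproducts are disjoint and universal, and such that $\pt:V\to\Sp$ preserves small coproducts.
\end{df}

In a base we have $V_{/A\cdot1}\simeq V^A$ for every set $A$. In particular the initial object is strict, and a coproduct of morphisms is invertible only if each of them is. Spaces, sets, and $m$-truncated spaces for $m\geq0$ are bases.

For the rest of this section $V$ is presentable and cartesian closed. We write $\Fl(V)$ for the $\infty$-category of \emph{flagged $V$-categories}, called categorical algebras in \cite{gh}. Such an object $C$ has a space of objects $\pt C$ and objects of arrows $C(x,y)\in V$. We call a morphism a \emph{DK-equivalence} if it is surjective on $\pi_0\pt$ and invertible on all objects of arrows. We use the following facts from \cite[\S\S 3--5]{gh}.

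\begin{enumerate}
\item[(G1)] The $\infty$-category $\Fl(V)$ is presentable. Limits are computed, and equivalences are detected, on objects and arrows. Let $V^\vee\to\Delta$ be the cartesian fibration, with fibres $V^k$, that encodes the monoidal structure of $V$. Then $\Fl(V)$ is equivalent to the $\infty$-category of presheaves $\Phi$ on $V^\vee$ such that
$$\Phi(E_1,\dots,E_k)\simeq\Phi(E_1)\times_{\Phi()}\dots\times_{\Phi()}\Phi(E_k),$$
and such that each fibre of $\Phi(E)\to\Phi()^2$ is a representable functor of $E$. The space of objects is $\Phi()$, and the representing objects are the objects of arrows \cite[Thm.~4.5.3]{gh}.

\item[(G2)] Let $J$ have two objects and all objects of arrows equal to $1$. Then $\Cat(V)\subset\Fl(V)$ is the reflective subcategory of objects local for $J\to1$, and it is cartesian closed. The reflection, called completion, preserves finite products and inverts DK-equivalences. Its unit is a DK-equivalence.

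\item[(G3)] For a set $S$, let $\Fl_S(V)$ be the fibre of $\pt$ over $S$. The forgetful functor $\Fl_S(V)\to V^{S\times S}$ is monadic and preserves sifted colimits, and free objects are given by formula (\ref{epaths}) below. The functor $\Fl_S(V)\to\Fl(V)_{S\cdot1/}$ has a right adjoint, given by restriction along $S\to\pt C$.

\item[(G4)] Let $l:V\rightleftarrows V':r$ be an adjunction, with $V'$ also presentable and cartesian closed, such that $l$ preserves finite products. It induces an adjunction $l_*:\Cat(V)\rightleftarrows\Cat(V'):r_*$ of the same kind. The functor $r_*$ applies $r$ to arrows, while $l_*$ applies $l$ and then completes. The unit is therefore surjective on objects, and is the unit of $(l,r)$ on arrows.
\end{enumerate}

A \emph{labelled graph} $\Gamma$ is a directed graph, with loops and multiple edges allowed, together with an object $E_a\in V$ for each edge $a$. It generates a flagged $V$-category $F\Gamma$ whose objects are the vertices, with
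\begin{equation}\label{epaths}
F\Gamma(x,y)=\coprod_{(a_1,\dots,a_k)}E_{a_1}\times\dots\times E_{a_k},
\end{equation}
the coproduct being over the directed paths from $x$ to $y$. A morphism $F\Gamma\to C$ consists of an object $c_x$ for each vertex $x$ and a morphism $E_a\to C(c_x,c_y)$ for each edge $a:x\to y$.

A \emph{Galois covering} $\Gamma'\to\Gamma$ is a quotient by a discrete group $G$ acting freely on vertices and edges, the labels of $\Gamma'$ being pulled back from $\Gamma$. The universal property gives $F\Gamma\simeq\colim_{BG}F\Gamma'$. If $x'$ lies over $x$, unique lifting of paths gives
\begin{equation}\label{elift}
\coprod_{y'\mapsto y}F\Gamma'(x',y')\simeq F\Gamma(x,y).
\end{equation}
A graph is \emph{linear} if it has the form $0\to1\to\dots\to k$.

\begin{prop}\label{pgen}
Let $\mathcal{G}$ be a class of flagged $V$-categories with the following properties.
\begin{enumerate}
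\item It contains $F\Gamma$ whenever $\Gamma$ is the disjoint union of a labelled linear graph and a set of isolated vertices.
\item It is closed under sifted colimits in $\Fl_S(V)$, for every set $S$.
\item It is closed under retracts in $\Fl(V)$.
\item For a Galois covering $\Gamma'\to\Gamma$, it contains $F\Gamma$ if and only if it contains $F\Gamma'$.
\end{enumerate}
Then $\mathcal{G}$ contains all objects of $\Fl_S(V)$, for every non-empty set $S$.
\end{prop}

\textit{Proof:} Fix $E\in V$. Let $\Lambda$ have vertex set $\mathbb{Z}$ and an edge $i\to i+1$ labelled $E$ for every $i$. Let $\Lambda_m$ have the same vertices, but only the edges with $|i|\leq m$. Then $F\Lambda=\colim_m F\Lambda_m$ in $\Fl_{\mathbb{Z}}(V)$, so $F\Lambda\in\mathcal{G}$ by properties 1 and 2. By property 4, $\mathcal{G}$ contains the free category on $\Lambda/\mathbb{Z}$, which is a single loop labelled $E$. Taking $E=\coprod_aE_a$, we see that $F\Gamma_0\in\mathcal{G}$ for every labelled graph $\Gamma_0$ with one vertex.

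Now let $\Gamma$ be connected, and let $\Gamma_0$ be obtained by identifying all its vertices. The map $\Gamma\to\Gamma_0$ lifts to a map $T\to T_0$ of universal coverings, and $FT_0\in\mathcal{G}$ by property 4. At each vertex, this map is injective on outgoing edges and on incoming edges. It therefore preserves paths without backtracking, and embeds $T$ as a subtree of $T_0$.

Send each vertex of $T_0$ to the nearest vertex of $T$. An edge $a$ outside $T$ then has both ends sent to one vertex $v$, and we assign to it the morphism $E_a\to1\to FT(v,v)$. This defines a retraction $FT_0\to FT$. Hence $FT\in\mathcal{G}$ by property 3, and $F\Gamma\in\mathcal{G}$ by property 4.

An object of $V^{S\times S}$ is a labelling of the graph with vertex set $S$ and edge set $S\times S$, which is connected. So $\mathcal{G}$ contains the free objects of $\Fl_S(V)$. Every object is the geometric realization of its bar resolution by free objects, and property 2 concludes the proof. \fin

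\section{Suspensions}

Fix a base $V$ and an $\infty$-category $M$ with small limits and colimits.

\begin{df}
A \emph{suspension} is a functor $\Sigma:V\to M_{2/}$ which has a right adjoint. We denote the marked points of $\Sigma E$ by $0$ and $1$, and the right adjoint by $(X,x,y)\mapsto X(x,y)$.
\end{df}

Thus $\Sigma\emptyset=2$, and the fibre of $\Map(\Sigma E,X)\to(\pt X)^2$ at $(x,y)$ is $\Map(E,X(x,y))$. Since right adjoints preserve limits, the object of arrows of $1\in M$ is $1\in V$, and
\begin{equation}\label{epb}
(X\times_ZY)\big((x,y),(x',y')\big)\simeq X(x,x')\times_{Z(z,z')}Y(y,y').
\end{equation}
Here a point $(x,y)$ of $X\times_ZY$ includes a path in $\pt Z$ from the image $z$ of $x$ to the image of $y$. These paths enter into the morphism $Y(y,y')\to Z(z,z')$.

\begin{df}
A morphism $f:X\to Y$ of $M$ is \emph{surjective} if it is surjective on $\pi_0\pt$. It is \emph{fully faithful} if $X(x,y)\to Y(fx,fy)$ is an equivalence for all points $x,y$.
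\end{df}

\begin{df}
The \emph{chain} on a sequence $E=(E_1,\dots,E_k)$ of objects of $V$ is
$$[E]=[E_1,\dots,E_k]=\Sigma E_1\amalg_1\dots\amalg_1\Sigma E_k,$$
where the point $1$ of each term is glued to the point $0$ of the next. The empty chain is $1$.
\end{df}

A chain has marked points $0,\dots,k$, its \emph{vertices}. The fibre of $\Map([E],X)\to(\pt X)^{k+1}$ at $(x_0,\dots,x_k)$ is
\begin{equation}\label{echain}
\prod_{i=1}^k\Map\big(E_i,X(x_{i-1},x_i)\big).
\end{equation}
The \emph{collapse} $c_l:[E]\to\Sigma E_l$ is the identity on the $l$-th term, constant at $0$ on the earlier terms, and constant at $1$ on the later ones. We write $I_k=[1,\dots,1]$ and $I=I_1$. Every chain of length $k$ has a canonical morphism to $I_k$.

\section{Theories of $(\infty,n)$-categories}

\begin{df}\label{daxioms}
The pair $(M,\Sigma)$ is a \emph{theory of $V$-categories} if the following conditions hold.
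\begin{enumerate}
\item[E1] Every surjective and fully faithful morphism of $M$ is an equivalence.

\item[E2] The unit $E\to(\Sigma E)(0,1)$ is an equivalence for every $E\in V$. For every chain $[E]$ of length $k$, the vertices give an equivalence $\{0,\dots,k\}\simeq\pt[E]$. For $i>j$ we have $[E](i,j)\simeq\emptyset$, and for $i\leq j$ the collapses induce an equivalence
$$[E](i,j)\longrightarrow\prod_{i<l\leq j}E_l.$$

\item[E3] For every $1$-groupoid $K$, the functor $\colim:\Fun(K,M)\to M_{/K\cdot1}$ is an equivalence.

\item[E4] Let $S$ be a set and $(X_j)$ a sifted diagram in $M_{S\cdot1/}$ with colimit $X$. Suppose that every map $S\to\pi_0\pt X_j$ is surjective. Then $S\to\pi_0\pt X$ is surjective, and $\colim_jX_j(s,t)\to X(s,t)$ is an equivalence for all $s,t\in S$.
\end{enumerate}
\end{df}

\begin{df}\label{dtheory}
Let $0\leq n\leq\infty$. A \emph{theory of $(\infty,n)$-categories} is a sequence of bases $M=M_0,M_1,\dots$, indexed by the integers $k\leq n$, with suspensions $\Sigma_k:M_{k+1}\to(M_k)_{2/}$ satisfying E1--E4, such that:
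\begin{itemize}
\item if $n$ is finite, then $M_n\simeq\Sp$;
\item if $n=\infty$, the \emph{cells} $D_d=\Sigma_0\cdots\Sigma_{d-1}(1)$, for $d\geq0$, are compact in $M$, and the functors $\Map(D_d,-)$ jointly detect equivalences.
\end{itemize}
\end{df}

The right adjoint of the functor in E3 takes fibres over the points of $K$. When $K$ is a set, E3 says that coproducts are disjoint and universal. When $K=BG$, it says that actions of $G$ correspond to objects over $BG\cdot1$. Both statements hold in any $\infty$-topos. Axiom E4 expresses that, once the objects are fixed, the remaining structure is given by finitary operations on arrows. The end term $\Sp$ has its own characterization of Giraud type, as the $\infty$-topos in which $\pt$ is conservative and $\pt\emptyset$ is empty \cite[Lemme 5.9]{to}.

The tower can be read off from $M$. If $X\to I$ has terminal fibres over $0$ and $1$, then $\Sigma(X(0,1))\to X$ is an equivalence by E1, E2 and (\ref{epb}). So $\Sigma$ identifies $V$ with the full subcategory of $M_{/I}$ formed by such objects. The structure in Definition \ref{dtheory} thus amounts to the choice of one bipointed object at each stage.

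We now check that the axioms have the intended model. The suspension of $\Cat(V)$ sends $E$ to the free category on one edge $0\to1$ labelled $E$.

\begin{prop}\label{pex}
If $V$ is a cartesian closed base, then $\Cat(V)$ is a theory of $V$-categories. It is again a cartesian closed base.
\end{prop}

\textit{Proof:} Axiom E1 follows from (G2). For $\Gamma$ linear, formula (\ref{epaths}) shows that $F\Gamma$ has the arrows required by E2. It is complete, because its endomorphism objects are terminal and $\emptyset\in V$ has no point. So it is the chain formed in $\Cat(V)$, and E2 holds.

For E4, restrict each $X_j$ along $S\to\pt X_j$, and let $C$ be the colimit of these restrictions in $\Fl_S(V)$. Then $X$ is the completion of $C$, and the claim follows from (G2) and (G3).

For E3, let $K$ be a $1$-groupoid. The flagged $V$-category with space of objects $K$ and arrows $K(k,k')\cdot1$ is complete, because $\pt(A\cdot1)=A$ in $V$ for every set $A$. By (G4) it is $K\cdot1$. Let $p:C\to K\cdot1$ be a morphism of $\Fl(V)$. An object of the fibre $C_k$ is an object $c$ of $C$ with a path $\alpha$ from $k$ to $pc$. The object of arrows from $(c,\alpha)$ to $(c',\alpha')$ is the summand of $C(c,c')$ lying over $\alpha'\alpha^{-1}$. Consequently, taking fibres commutes with completion, commutes with sifted colimits at a fixed set of objects, and is conservative on $\Cat(V)_{/K\cdot1}$.

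It remains to show that $X_k$ is the fibre of $\colim X$ at $k$, for every $X:K\to\Cat(V)$. Choose a coproduct $k\mapsto S_k$ of corepresentable functors on $K$, with a natural map $S_k\to\pt X_k$ that is surjective on components. Restrict $X_k$ to the set $S_k$ and take its bar resolution, which is functorial in $k$. By the preceding paragraph, we are reduced to the case $X_k=F\Gamma_k$ in $\Fl(V)$, where $\Gamma_k$ has vertex set $S_k$ and edge set $S_k\times S_k$, functorially in $k$. The fundamental groups of $K$ act freely on these sets. So $\colim X$ is the free category on the disjoint union of the quotient graphs, one for each component of $K$. Its fibre at $k$ is $F\Gamma_k$ by (\ref{elift}).

Finally, E3 for sets $K$ and the equality $\pt(K\cdot1)=K$ show that $\Cat(V)$ is a base. \fin

By induction, $\Cn{n}$ is a theory of $(\infty,n)$-categories for finite $n$. The $\infty$-category $\Cn{\infty}$ is presentable and cartesian closed, and $\Cn{\infty}\simeq\Cat(\Cn{\infty})$ \cite{go}. The core functors preserve limits, coproducts and filtered colimits, so $\Cn{\infty}$ is a base whose cells are compact and detect equivalences. The constant tower makes it a theory of $(\infty,\infty)$-categories.

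\section{The uniqueness theorem}

\begin{thm}\label{tmain}
Let $V$ be a base and $(M,\Sigma)$ a theory of $V$-categories. Then $V$ is cartesian closed, and there is an equivalence $M\simeq\Cat(V)$ compatible with the suspensions.
\end{thm}

\textit{Proof:} We first compute points and arrows in the colimits governed by E3. We then construct an adjunction between $\Fl(V)$ and $M$, and apply Proposition \ref{pgen} to its unit.

\begin{lem}\label{lpoints}
\begin{enumerate}
\item An object of $M$ is initial if and only if it has no point.
\item The functor $\pt:M\to\Sp$ preserves colimits indexed by $1$-groupoids.
\item Let $X=\coprod X_k$. Each $X_k\to X$ is fully faithful, and $X(x,y)\simeq\emptyset$ if $x$ and $y$ lie in different summands.
\end{enumerate}
\end{lem}

\textit{Proof of Lemma \ref{lpoints}:} (1) By E3 for $K=\emptyset$, the initial object is strict. If it had a point, all objects would be initial, which is impossible since $\pt I$ and $\pt1$ differ. Conversely, if $X$ has no point, then $\emptyset\to X$ is an equivalence by E1.

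(2) We first show that $K\to\pt(K\cdot1)$ is an equivalence. For surjectivity we argue as in \cite[Lemme 5.4]{to}. By E3, a point $p:1\to K\cdot1$ exhibits $1$ as the colimit of its fibres $U_k$. These are not all initial, so some $U_k$ has a point, which is a path from $p$ to $k$.

Next, E3 applied to the diagram $K(k',-)\cdot1$, whose colimit is $1$, identifies the fibre product of $k',k:1\to K\cdot1$ with $K(k',k)\cdot1$. Our map is therefore given on path spaces by $K(k',k)\to\pt(K(k',k)\cdot1)$. If $K$ is a set, this is an equivalence by (1), which proves the claim for sets. The claim for $1$-groupoids follows, since their path spaces are sets.

For a general diagram $X:K\to M$, axiom E3 now shows that $\pt(\colim X)\to K$ has fibres $\pt X_k$. This proves (2).

(3) Map $X$ to $2=\Sigma\emptyset$ by sending $X_k$ to $0$ and the other summands to $1$. By E3 the fibre over $0$ is $X_k$. By E2 we have $2(0,0)\simeq1$ and $2(0,1)\simeq\emptyset$. The assertions follow from (\ref{epb}) and the strictness of $\emptyset\in V$. \fin

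\begin{lem}\label{lorbit}
Let a discrete group $G$ act on $X\in M$, and put $Y=\colim_{BG}X$. Then $\pt X\to\pt Y$ is a principal $G$-covering. If $x,y$ are points of $Y$ and $x'$ is a lift of $x$, then
$$\coprod_{y'\mapsto y}X(x',y')\longrightarrow Y(x,y)$$
is an equivalence.
\end{lem}

\textit{Proof of Lemma \ref{lorbit}:} The first assertion follows from Lemma \ref{lpoints}. Put $B=BG\cdot1$, with base point $b$, so that $\pt B=BG$, and put $P=B(b,b)$. The group $G\times G$ acts on $P$ through the two variables. The morphism $1\to P$ induced by $b:1\to B$ is invariant under the diagonal. Its translates therefore form a family $u_g:1\to P$ indexed by $g\in G$.

Let $p:Z\to B$ be any morphism, with fibre $Z'$ over $b$. Given points $x,y$ of $Z$, choose paths from $px$ and $py$ to $b$. They give a morphism $Z(x,y)\to P$, and (\ref{epb}) takes the following form.
\begin{quote}
$(*)$ For lifts $x',y'$ of $x,y$, the object $Z'(x',y')$ is the pullback of $Z(x,y)\to P$ along some $u_g$. For fixed $x'$, each $g$ occurs once as $y'$ runs through the lifts of $y$.
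\end{quote}
Take $p=b$, so that $Z'=G\cdot1$. By Lemma \ref{lpoints}(3) and translation, the fibre product of $u_g$ and $u_h$ is $1$ if $g=h$, and $\emptyset$ otherwise. Let $u:G\cdot1\to P$ be the morphism of $V$ with components $u_g$. Since coproducts in $V$ are universal, the pullback of $u$ along each $u_g$ is an equivalence.

We claim that $u$ itself is an equivalence. Consider
$$\Sigma(G\cdot1)\xrightarrow{\ \Sigma u\ }\Sigma P\longrightarrow B,$$
where the second morphism is the counit, and let $f$ be the morphism induced by $\Sigma u$ on fibres over $b$. By E2, $\Sigma u$ is an equivalence on points, and hence so is $f$. Again by E2, $\Sigma u$ is an equivalence on the arrows from $i$ to $j$, except possibly for $(i,j)=(0,1)$, where it is $u$. Thus $f$ is fully faithful, by $(*)$ and the previous paragraph. By E1, $f$ is an equivalence. So $\Sigma u$ is an equivalence by E3, and $u$ is one by E2.

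Now apply $(*)$ to $Y\to B$, whose fibre is $X$ by E3. Since $P\simeq G\cdot1$, the object $Y(x,y)$ is the coproduct of its pullbacks along the $u_g$. \fin

\begin{lem}\label{lcc}
The base $V$ is cartesian closed.
\end{lem}

\textit{Proof of Lemma \ref{lcc}:} The functor $E\times-$ preserves coproducts, since they are universal. By E2 it is equivalent to $E'\mapsto[E,E'](0,2)$, which preserves sifted colimits by E4 with $S=\{0,1,2\}$. It therefore preserves all colimits. \fin

By E2 and (\ref{echain}), $\Map(I_k,I_m)$ is the set of monotone maps from $\{0,\dots,k\}$ to $\{0,\dots,m\}$. We can thus identify $\Delta$ with the full subcategory of $M$ on the $I_k$.

\begin{lem}\label{lpull}
Let $[E']$ be a chain of length $m$, and let $\varphi:I_k\to I_m$. Then $Z=[E']\times_{I_m}I_k$ is equivalent over $I_k$ to the chain $[E]$ with
$$E_a=[E'](\varphi(a-1),\varphi(a))\simeq\prod_{\varphi(a-1)<l\leq\varphi(a)}E'_l.$$
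\end{lem}

\textit{Proof of Lemma \ref{lpull}:} The points of $Z$ are $0,\dots,k$. By (\ref{epb}), $Z(i,j)$ is $\emptyset$ for $i>j$ and is $[E'](\varphi(i),\varphi(j))$ for $i\leq j$. The counits give a morphism $[E]\to Z$ over $I_k$ which is bijective on points. By E1 it suffices to check that it is an equivalence on the arrows from $i$ to $j$, for $i\leq j$.

Suppose that $\varphi(a-1)<l\leq\varphi(a)$. The composite $[E]\to[E']\to\Sigma E'_l$ is homotopic to $c_a$ followed by the suspension of the projection $E_a\to E'_l$. Indeed, the two morphisms agree on vertices and on the $a$-th factor of (\ref{echain}), and the other factors are contractible. So E2 identifies $[E](i,j)\to Z(i,j)$ with the equivalence
$$\prod_{i<a\leq j}E_a\simeq\prod_{\varphi(i)<l\leq\varphi(j)}E'_l.$$
\fin

The next lemma solves the coherence problem raised at the end of \cite{si}.

\begin{lem}\label{ladj}
There is an adjunction $L:\Fl(V)\rightleftarrows M:R$ with natural equivalences $\pt RX\simeq\pt X$ and $(RX)(x,y)\simeq X(x,y)$.
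\end{lem}

\textit{Proof of Lemma \ref{ladj}:} Let $W$ be the full subcategory of the arrow category of $M$ on the canonical morphisms $[E]\to I_k$. By Lemma \ref{lpull}, the target functor $W\to\Delta$ is a cartesian fibration whose cartesian arrows are the pullback squares.

A morphism of chains lies over the identity of $I_k$ exactly when it fixes the vertices. By (\ref{echain}) and E2, the functor $E\mapsto[E]$ is then an equivalence from $V^k$ to the fibre $W_k$. Pullback along the $k$ edges $I\to I_k$ corresponds to the $k$ projections. So $W$ encodes a monoidal structure on $V$.

The unit of this structure is $1$, and its product is $E\otimes E'=[E,E'](0,2)$. Its unit constraints are induced by the cartesian arrows $[E,1]\to\Sigma E$ and $[1,E']\to\Sigma E'$ over the two degeneracies $I_2\to I$, and these arrows are collapses. By E2, the canonical morphism $E\otimes E'\to E\times E'$ is therefore an equivalence. A monoidal structure with terminal unit and with this property is equivalent to the cartesian one, by an equivalence which is the identity on $V$ \cite[\S 1.2]{dag}. Hence $W\simeq V^\vee$.

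For $X\in M$, let $RX$ be the presheaf on $W$ which sends $[E]\to I_k$ to $\Map([E],X)$. By (\ref{echain}) it satisfies the conditions of (G1), and it has the stated objects and arrows.

The objects $C$ for which $\Map(C,R-)$ is corepresentable are closed under colimits. They include $1$ and the free category on one edge labelled $E$, with corepresenting objects $1$ and $\Sigma E$. As $E$ runs through a small set of generators of $V$, these objects detect equivalences in the presentable $\infty$-category $\Fl(V)$, so they generate it under colimits. Thus $L$ exists. \fin

We return to the proof of Theorem \ref{tmain}. Let $\mathcal{G}$ be the class of those $C$ for which the unit $\eta_C:C\to RLC$ is a DK-equivalence. We check the four hypotheses of Proposition \ref{pgen}.

\begin{enumerate}
\item If $\Gamma$ is linear with labels $E$, then $LF\Gamma=[E]$, and $L$ carries the collapses of $F\Gamma$ to the $c_l$. For a single edge, $\eta$ is given on the arrows from $0$ to $1$ by the unit $E_l\to(\Sigma E_l)(0,1)$. By naturality and E2, we get $F\Gamma\in\mathcal{G}$. Lemma \ref{lpoints} allows us to add isolated vertices.
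\item By (G3), $L:\Fl_S(V)\to M_{S\cdot1/}$ preserves colimits. It carries a sifted diagram of objects of $\mathcal{G}$ to a diagram satisfying the hypothesis of E4. So the colimit lies in $\mathcal{G}$, by E4 and (G3).
\item DK-equivalences are closed under retracts.
\item For a Galois covering we have $LF\Gamma=\colim_{BG}LF\Gamma'$. By Lemma \ref{lorbit}, $\pi_0\pt LF\Gamma$ is the set of $G$-orbits in $\pi_0\pt LF\Gamma'$. Since $\eta_{F\Gamma'}$ is equivariant, it is surjective if and only if $\eta_{F\Gamma}$ is. By (\ref{elift}) and Lemma \ref{lorbit}, the action of $\eta_{F\Gamma}$ on $F\Gamma(x,y)$ is the coproduct of the actions of $\eta_{F\Gamma'}$ on the $F\Gamma'(x',y')$. As $V$ is a base, one unit is fully faithful if and only if the other is.
\end{enumerate}

Thus $\mathcal{G}$ contains every flagged $V$-category with a non-empty set of objects. It contains the empty one by Lemma \ref{lpoints}(1).

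In particular $J\in\mathcal{G}$. So $LJ\to1$ is surjective and fully faithful, and is an equivalence by E1. By (G2), $R$ takes values in $\Cat(V)$, and $L$ inverts DK-equivalences.

Given $C\in\Cat(V)$, choose a set $S$ and a map $S\to\pt C$ surjective on components. Restriction gives a DK-equivalence $C_S\to C$ with $C_S\in\mathcal{G}$. Then $\eta_C$ is a DK-equivalence between complete objects, hence an equivalence. Since $R$ is conservative by E1, it is an equivalence $M\simeq\Cat(V)$. It preserves objects of arrows, and therefore also suspensions. \fin

\begin{thm}\label{tn}
For $0\leq n\leq\infty$, every theory $M$ of $(\infty,n)$-categories is equivalent to $\Cn{n}$.
\end{thm}

\textit{Proof:} By Theorem \ref{tmain} we can identify $M_k$ with $\Cat(M_{k+1})$ for all $k<n$. This proves the theorem for finite $n$. Suppose that $n=\infty$.

All the $M_k$ are cartesian closed. Define adjunctions $l^k_m:\Cn{m}\rightleftarrows M_k:r^k_m$ by $l_0^kK=K\cdot1$ and $r_0^k=\pt$, and then, using (G4), by
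$$l^k_{m+1}=(l^{k+1}_m)_*,\qquad r^k_{m+1}=(r^{k+1}_m)_*.$$
The core functors $\iota_m:\Cn{m+1}\to\Cn{m}$ are given by $\iota_0=\pt$ and $\iota_{m+1}=(\iota_m)_*$. By induction, $\iota_mr^k_{m+1}\simeq r^k_m$.

We claim that the unit $\eta^k_K:K\to r^k_0l^k_0K$ is an equivalence, for all $k$ and all spaces $K$. Regard $K$ as an $\infty$-category. Then $\eta^k_K$ is the core of the unit $\theta:K\to r^k_1l^k_1K$. By (G4), $\theta$ is essentially surjective, and on mapping spaces it is $\eta^{k+1}$ evaluated at the path spaces of $K$.

The first property shows that all the $\eta^k$ are surjective on components. The second then shows that every arrow in the target of $\theta$ is invertible, so that $\theta=\eta^k_K$. Hence, if all the maps $\eta^{k+1}$ are $c$-connective, all the maps $\eta^k$ are $(c+1)$-connective. By induction on $c$, simultaneously for all $k$, they are $c$-connective for every $c$. This proves the claim.

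By (G4) and induction on $m$, all the $l^k_m$ are now fully faithful. Write $l_m=l^0_m$ and $r_m=r^0_m$. The $r_m$ define a functor $r:M\to\Cn{\infty}$, with left adjoint $(C_m)\mapsto\colim_ml_mC_m$.

For $d\leq m$, the space of $d$-cells of $r_mX$ is $\Map(D_d,X)$. The hypothesis on cells thus shows that $r$ is conservative. It also shows that each $r_m$ preserves filtered colimits, because the cells of $\Cn{m}$ are compact and detect equivalences. Therefore
$$r_m\big(\colim_{j}l_jC_j\big)\simeq\colim_{j\geq m}\iota_m\cdots\iota_{j-1}r_jl_jC_j\simeq C_m.$$
So the unit is invertible, and $r$ is an equivalence. \fin

\section{Complements on the axioms}

Let $V$ be a cartesian closed base. We will use two full subcategories of $\Cat(V)$.

The subcategory $\mathcal{D}(V)$ consists of those $X$ with $X(x,x)\simeq1$ for all $x$. These are the objects local for the morphisms $F\Gamma\to1$, where $\Gamma$ is a single loop whose label runs through a small set of generators of $V$.

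The subcategory $\mathcal{N}(V)$ consists of those $X$ such that, in the underlying $\infty$-category $\pt_*X$, every arrow with a left inverse is invertible. Let $Q$ be the $\infty$-category obtained from $\Delta^2$ by collapsing its long edge. It is weakly contractible, and the condition says that $\pt_*X$ is local for $Q\to1$.

Both subcategories are reflective and presentable, and both contain the chains. Both are proper: take an ordinary category which violates the condition, and enrich it by $A\mapsto A\cdot1$.

\begin{prop}\label{pind}
For each of the axioms E1--E4, there is a presentable $M$ with a suspension from $V$ which violates that axiom and satisfies the other three.
\end{prop}

\textit{Proof:} For E1, take the $\infty$-category of arrows $X_0\to X_1$ in $\Cat(V)$, and let the suspension of $E$ be the identity of $\Sigma E$. The points and arrows of $X_0\to X_1$ are those of $X_0$, and limits and colimits are computed termwise. So E2--E4 hold, while E1 fails because these invariants ignore $X_1$.

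For E2, take the terminal $\infty$-category.

Both $\mathcal{D}(V)$ and $\mathcal{N}(V)$ inherit E1 and E2. Neither satisfies all four axioms. Otherwise its functor $R$ would be an equivalence; but this functor is the restriction to a proper subcategory of the equivalence $R$ attached to $\Cat(V)$.

Now E4 for $\Cat(V)$ shows that $\mathcal{D}(V)$ is closed under the colimits occurring in E4. So $\mathcal{D}(V)$ satisfies E4 and violates E3.

Finally, let $X\to K\cdot1$ be a morphism of $\Cat(V)$, with $K$ a $1$-groupoid. If $X$ lies in $\mathcal{N}(V)$, so do the fibres. The converse holds too, because $Q$ is weakly contractible, so that any functor $Q\to\pt_*X$ lifts to a fibre of $\pt_*X\to K$. So $\mathcal{N}(V)$ satisfies E3 and violates E4. \fin

This completes the proof of Theorem \ref{ti1}. We turn to Simpson's conjecture. In our notation, his ten properties of a candidate $M$ for $\Ln_n$ are as follows \cite{si}.

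\begin{itemize}
\item Properties 1 and 2: the mapping spaces of $M$ are $n$-truncated, and $M$ has small limits and colimits.
\item Property 3: for finite $S$, the surjective objects of $M_{S\cdot1/}$ form a coreflective subcategory.
\item Property 4: the surjective objects of $M_{2/}$ are partitioned into non-empty classes $\mathsf A,\mathsf B,\mathsf C,\mathsf D$. The class $\mathsf A$ consists of the initial objects. No object of $\mathsf C\cup\mathsf D$ maps to an object of $\mathsf B$, and each object of $\mathsf B$ maps to each object of $\mathsf B\cup\mathsf D$. The same holds with $\mathsf B$ and $\mathsf C$ exchanged.
\item Property 5: an involution of $M$ exchanges $\mathsf B$ and $\mathsf C$.
\item Properties 6--8: the objects of $\mathsf A\cup\mathsf B$ whose coreflections at each of the two points are terminal form an $\infty$-category equivalent to $\Ln_{n-1}$. The resulting functor $\Sigma:\Ln_{n-1}\to M_{2/}$ has a right adjoint, and the unit is invertible.
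\item Property 9 is E1, and Property 10 is the case $(i,j)=(0,k)$ of the product formula in E2.
\end{itemize}

Property 4 needs a small correction in order to hold in $\Ln_n$ itself: $\mathsf A$ should contain all objects with no arrow between the two points, including those with non-trivial endomorphisms. The counterexample in part 1 below satisfies both readings. In part 2 we use the corrected one.

\begin{thm}\label{tsimpson}
Let $n\geq1$.
\begin{enumerate}
\item The $\infty$-category $\mathcal{D}(\Ln_{n-1})$ has Properties 1--10, and is not equivalent to $\Ln_n$.
\item An $\infty$-category with Properties 1--10 which satisfies E2, E3 and E4 is equivalent to $\Ln_n$. This becomes false if either E3 or E4 is omitted.
\end{enumerate}
\end{thm}

\textit{Proof:} (1) Put $M=\mathcal{D}(\Ln_{n-1})$. It is reflective in $\Ln_n$, which gives Properties 1 and 2. It is closed under passing to full sub-$n$-categories, which provides the coreflections of Property 3.

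Sort the surjective bipointed objects $(X,x,y)$ into $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ according to whether there are arrows in neither direction, only from $x$ to $y$, only from $y$ to $x$, or in both directions. In the first case $2\to X$ is an equivalence by E1. The other classes contain $I$, its reverse, and $1$, respectively. An object of $\mathsf B$ maps to its associated poset $I$, and $I$ maps to every object of $\mathsf B\cup\mathsf D$. An object with an arrow from $y$ to $x$ cannot map to an object of $\mathsf B$. With the symmetric statements, this is Property 4. Passing to opposites gives Property 5.

The objects of $\mathsf A\cup\mathsf B$ are exactly the suspensions, and $M$ contains all chains. So Properties 6--10 follow from Proposition \ref{pex}.

In $M$, every object whose space of points is non-empty and connected is terminal, by E1. This is false in $\Ln_n$, as the groupoid $B\mathbb{Z}$ shows. So $M$ is not equivalent to $\Ln_n$.

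(2) The first assertion is Theorem \ref{tmain} with $V=\Ln_{n-1}$. Part 1 and the proof of Proposition \ref{pind} show that E3 cannot be omitted.

The $\infty$-category $\mathcal{N}=\mathcal{N}(\Ln_{n-1})$ has Properties 1--10 by the same verification, and satisfies E2 and E3. We must show that it is not equivalent to $\Ln_n$. Call $X$ \emph{thin} if, for all $Y$, the map from $\Map(Y,X)$ to the set of functions $\pi_0\pt Y\to\pi_0\pt X$ is a monomorphism. Testing on suspensions shows that the thin objects of $\mathcal{N}$, and of $\Ln_n$, are the posets.

So $I$ is the only thin object with two points other than $2$, and any equivalence preserves it, possibly exchanging its endpoints. Any equivalence then preserves $I_2$ and its long edge. In $\mathcal{N}$, every morphism $I_2\to X$ which is constant on the long edge is constant. In $\Ln_n$, a non-invertible retraction shows that this is false. \fin

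We finish with To\"en's axioms \cite[D\'ef.~4.2]{to}, which we state for the underlying $\infty$-category of his model category. Let $M$ be presentable and let $C:\Delta\to M$ be a functor. An object $X$ is \emph{$0$-local} if $\pt X\to\Map(C(1),X)$ is an equivalence. The \emph{realization} of a simplicial object $Z$ is the coend $|Z|=\int^kZ_k\times C(k)$.

\begin{thm}\label{ttoen}
Suppose that the following conditions hold.
\begin{enumerate}
\item[A1] Pullback along any morphism with $0$-local target preserves colimits.
\item[A2] $C(0)\simeq1$, and $RX=\Map(C(\bullet),X)$ is a complete Segal space for all $X$.
\item[A4$'$] Let $Z$ be a Segal object with $Z_0=1$ and $Z_1$ $0$-local. For every point of $|Z|$, the realization of $Z\times_{|Z|^{C(\bullet)}}1$ is terminal.
\item[A5$'$] For such $Z$, the natural morphism from $Z_k$ to the fibre of $|Z|^{C(k)}\to|Z|^{k+1}$ over the base point is an equivalence for all $k$.
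\item[A6] The functor $R$ is conservative.
\item[A7$'$] The two endpoints of $C(1)$ are not homotopic.
\end{enumerate}
Then $R:M\to\Cn{1}$ is an equivalence.
\end{thm}

Conditions A1, A2 and A6 are those of \cite{to}, and the primed conditions are special cases of the axioms with the same numbers. Combinatorial model categories with equivalent underlying $\infty$-categories are Quillen equivalent (see \cite[\S A.3.7]{htt}), so this statement contains \cite[Thm.~5.1]{to}.

\medskip

\textit{Proof:} Let $L$ be the left adjoint of $R$, with unit $\eta$. It suffices to show that $\eta$ is invertible. An object $X$ is $0$-local exactly when $RX$ is a space. By A1, $M$ is cartesian closed. So $K\mapsto LK=K\cdot1$ preserves finite products of spaces, and $\emptyset$ is strict. By A7$'$, $M$ is not trivial, so $\emptyset$ has no point. By A6, every object without points is initial.

\emph{Step 1: groups.} If $G$ is a group in spaces, then $RLG$ is a group object of $\Cn{1}$. Such an object is a groupoid, by the interchange law, as in \cite[Sous-lemme 5.11]{to}. So $LG$ is $0$-local. In particular $LS$ is $0$-local for every non-empty set $S$, since $S$ admits a group structure.

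\emph{Step 2: coproducts.} For $s,t\in S$, let $P_{st}$ be the fibre product of $s,t:1\to LS$. If $s\neq t$, some morphism $LS\to C(1)$ sends them to the two endpoints, so $P_{st}$ has no point and is initial. By A1 we have $1\simeq\coprod_tP_{st}\simeq P_{ss}$. Also by A1, any point of $LS$ has non-initial fibre product with some $s$, and is thus homotopic to $s$. Hence $RLS\simeq S$. By A1 again, the fibre of $\coprod_tX_t\to LS$ at $s$ is $\coprod_tX_t\times P_{ts}\simeq X_s$. As $R$ preserves fibres, it preserves coproducts.

\emph{Step 3: monoids.} Let $A$ be a monoid in spaces with $LA$ $0$-local, and let $BA$ be the associated $\infty$-category. Then $LBA=|Z|$ for $Z_k=(LA)^k$. If a point of $|Z|$ were not homotopic to the base point, the simplicial object in A4$'$ would be initial in degree $0$, hence in all degrees, contradicting A4$'$. So $RLBA$ has one object up to equivalence. Taking points in A5$'$ gives $RLBA\simeq B(RLA)$, and identifies $\eta_{BA}$ with $B\eta_A$.

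\emph{Step 4: spaces.} Every space $K$ is a coproduct of spaces $BG$. By Steps 1--3, $RLK$ is a space, $\eta_K$ is bijective on $\pi_0$, and $\Omega\eta_K\simeq\eta_{\Omega K}$ at every base point. By induction, $\eta_K$ is bijective on all homotopy groups. So $\eta_K$ is invertible and $LK$ is $0$-local. Step 3 now shows that $\eta_{BA}$ is invertible for every monoid $A$.

\emph{Step 5: fibres.} Let $Y\to K$ be a functor to a space, so that $Y$ is the colimit of its fibres $Y_k$. By Step 4 and A6, the fibre product of $k',k:1\to LK$ is $L(K(k',k))$. By A1, the fibre of $LY\to LK$ at $k$ is then
$$\colim_{k'\in K}LY_{k'}\times L(K(k',k))\simeq LY_k.$$
So if $\eta_Y$ is invertible, each $\eta_{Y_k}$ is invertible.

\emph{Step 6: conclusion.} Let $X$ be a non-empty $\infty$-category, and let $S\to X$ be an essentially surjective functor from a set. The pushout $Y=X\amalg_S1$ has one object up to equivalence, so $\eta_Y$ is invertible. It maps to the space $K=1\amalg_S1$, which is a connected graph with two vertices.

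Pullback along $1\to K$ preserves colimits of $\infty$-categories. The fibre $Y'$ of $Y\to K$ is therefore obtained by gluing copies of $X$ along objects, in the pattern of the tree covering $K$. Fix one copy of $X$, and collapse each branch of the tree to the object at which it is attached to that copy. This exhibits $X$ as a retract of $Y'$. By Step 5, $\eta_{Y'}$ is invertible, and hence so is $\eta_X$. \fin

\end{document}
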